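# Multi-point correlators of twist-2 light-ray operators in generic kinematics in BFKL approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the connected correlator of any number of twist-2 light-ray operators at leading order in the BFKL limit. The spins are independent, the light rays are in general position, and the number of colors is arbitrary. For three operators, the leading structure constant has no poles at $\omega_i=\omega_j+\omega_k$. These poles appear one order higher in $g^2$, and their planar residue is the result of Balitsky, Kazakov and Sobko. We evaluate the structure constant in Gamma functions when one anomalous dimension is small, and through third order when all three are.

## 1 Introduction

The OPE of planar $\mathcal N=4$ SYM is becoming accessible at finite coupling. The spectrum follows from the Quantum Spectral Curve [4], and structure constants can be approached through hexagons [5]. Finite-coupling formulas have recently been proposed for one unprotected and two half-BPS operators [6]. Much less is known when all three operators are unprotected and carry spin.

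All-order information of this kind is available for the twist-2 operators $\mathrm{tr}\,F_{+i}D_+^{j-2}F_+{}^i+\dots$ in the BFKL limit [7],
$$\omega=j-1\to0,\qquad g^2=\frac{g_{YM}^2N_c}{16\pi^2}\to0,\qquad \frac{g^2}{\omega}\ \text{fixed}.$$
Balitsky, Kazakov and Sobko computed the two-point correlator [2]. They then found the three-point correlator for two parallel rays [1], which imposes $\omega_1=\omega_2+\omega_3$ and leads to the triple-pomeron vertex [11].

Balitsky [3] removed the constraint on the spins, for three rays crossing a common orthogonal line. His result, stated at large $N_c$, is a fourfold Mellin–Barnes integral multiplied by
$$\Phi_0=\frac{4\,\omega_1\omega_2\omega_3}{(\omega_1+\omega_2-\omega_3)(\omega_2+\omega_3-\omega_1)(\omega_3+\omega_1-\omega_2)} .\tag{1.1}$$

We go beyond these results in three ways.

* We obtain the $k$-point correlator for all $k$, all $N_c$ and generic rays, eq. (4.2). For $k=3$ this gives the full dependence on the three conformal invariants, which are frozen in [1,3].
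* We show that the factor (1.1) must be replaced by 1 in the BFKL limit, so on this point we disagree with [3]. We recover the planar result of [1], including its numerical coefficient, as the residue of a correction of relative order $g^2$, eq. (4.12).
* We evaluate the structure constant explicitly in the two limits (4.9) and (4.10).

The Wilson-frame method comes from [1,2]. The idea of joining three BFKL evolutions by a lowest-order amplitude comes from [3], and the expansion in reggeized gluon fields from [10]. The identification of twist-2 and BFKL operators is also known [2,12]. Like [1–3], we take rapidity factorization [9] as given and work in the leading logarithmic approximation (LLA).

## 2 Light-ray operators and their null planes

A light ray with direction $n$ lies in a unique null hyperplane $\Pi$. We label the lines in $\Pi$ parallel to $n$ by a complex coordinate $z$, and call the position of the ray $w$.

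Let $\Box(v,L;z,z')$ be the rectangular Wilson loop whose light-like sides run from $v$ to $v+L$ along the lines $z$ and $z'$, averaged over its two orientations. The operator of spin $1+\omega$ is defined by the narrow limit of this frame [1,2]:
$$\nabla_z\!\cdot\!\nabla_{z'}\int dv\int_0^\infty\frac{dL}{L^{2+\omega}}\;\Box(v,L;z,z')\ \xrightarrow{\,z,z'\to w\,}\ \text{const}\cdot|z-z'|^{\gamma}\,S^\omega(w).\tag{2.1}$$
We parametrize the anomalous dimension by $h=1+\gamma/2=1-\epsilon$. It solves
$$\omega=\aleph(h)\equiv4g^2\,[\,2\psi(1)-\psi(h)-\psi(1-h)\,],\qquad \tfrac12<h<1 .\tag{2.2}$$

We consider time-ordered correlators of $k$ such operators. The directions $n_i$ are future-pointing, pairwise non-parallel, and fixed as $g\to0$. Factors $(n_i\cdot n_j)^{O(\omega)}$ then tend to 1 and are omitted. The overall size of the configuration is denoted by $\ell$.

Two hyperplanes $\Pi_i$ and $\Pi_j$ intersect in a spacelike 2-plane, which meets each line of either family once. This defines an isometry $R_{ij}$ between the two $z$-planes. Orient each $z$-plane by the right-hand rule about $\vec n_i$. In a Lorentz frame where $\vec n_i$ and $\vec n_j$ are back to back, the two orientations are opposite. Hence
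$$R_{ij}z=\eta_{ij}\,\bar z+b_{ij},\qquad|\eta_{ij}|=1 .\tag{2.3}$$

For $k=3$ we can choose $n_i=(1,\cos\varphi_i,\sin\varphi_i,0)$ with the angles $\varphi_i$ equally spaced. The line $z=t+iy$ in $\Pi_i$ is then
$$x=u\,n_i+y\,(0,-\sin\varphi_i,\cos\varphi_i,0)+t\,(0,0,0,1).$$
It crosses the other two hyperplanes at
$$u=\pm y/\sqrt3 ,\tag{2.4}$$
and the crossing points have coordinate $\bar z$ there. So $R_{ij}z=\bar z$ for all pairs.

Three rays are therefore described by three complex numbers $w_i$ modulo $SL(2,\mathbb R)$. The configuration of [1,3] is the case of real $w_i$. For $k=3$ we assume only that $w_i\ne w_j$ and $w_i\neq\bar w_j$ for $i\neq j$. For $k>3$ we assume general position.

## 3 Decomposition over dipoles and BFKL evolution

### 3.1 Long frames

We use three established facts.

1. A frame with $L\gg\ell$ that covers the interaction region equals $N_c(1-\mathbf U^Y(z,z'))$. Here $\mathbf U^Y$ is the color dipole with rapidity cutoff $Y=\ln(L/\ell)$. The integral over $v$ gives a factor $L$ [1,2,9].

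2. If a Wilson line is written as $\exp(ig_{YM}W^aT^a)$, with $W^a=\int du\,n\cdot A^a+\dots$, then
$$\mathbf U(z,z')=\frac{4\pi^2g^2}{N_c^2}\,\big(W^a(z)-W^a(z')\big)^2+O(g^4W^4).$$
At order $g^2$, rapidity evolution acts on the quadratic term as the BFKL kernel, for any $N_c$. Transitions that change the number of $W$ fields by two are of order $g^4$ [10].

3. The BFKL kernel has eigenvalue $\aleph(h)$ on the functions [8]
$$E_h(z,z';w)=\left(\frac{|z-z'|^2}{|z-w|^2\,|z'-w|^2}\right)^{h}.$$

Project the dipole at $Y=0$ on these functions:
$$O_h(w)=\frac{iN_c^2h^2\epsilon^2}{8\pi^4g^2}\int\frac{d^2z\,d^2z'}{|z-z'|^4}\,E_h(z,z';w)\,\mathbf U(z,z').\tag{3.1}$$
The narrow limit of the eigenfunction expansion, worked out in [1,2], reads
$$\int_0^\infty dY\,e^{-\omega Y}\,\mathbf U^Y(z,z')\ \to\ \int_{\mathrm{Re}\,h=1/2}dh\;c(h)\,\frac{|z-z'|^{2h}}{\omega-\aleph(h)}\;O_h(w).\tag{3.2}$$
The function $c(h)$ is regular for $\frac12\le\mathrm{Re}\,h<1$. Modes of nonzero conformal spin give higher powers of $|z-z'|$. Shifting the contour to the right, we pick up the pole (2.2) and obtain
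$$S^\omega(w)=Z(\omega)\,O_h(w).\tag{3.3}$$

Gluons moving fast along $n_i$ see all the other operators as a single shock wave. So (3.3) applies to each operator separately. The factor $Z$ cancels in normalized correlators, and we drop it.

What remains contains no large rapidity interval and can be computed at lowest order. At this order $O_h=\frac i2Q_h(W^a,W^a)$, where
$$\begin{aligned}Q_h(f,f)&=\frac{h^2\epsilon^2}{\pi^2}\int\frac{d^2z\,d^2z'}{|z-z'|^4}\,E_h\,\big(f(z)-f(z')\big)^2\\&=-\frac1{8\pi^2}\int d^2z\,d^2z'\;E_h\;\nabla^2f(z)\,\nabla^2f(z')\\&=-4\int d^2z\,d^2z'\;K_h(z,z';w)\;\bar\partial f(z)\,\bar\partial f(z'),\end{aligned}\tag{3.4}$$
and
$$K_h(z,z';w)=\frac{\partial_z\partial_{z'}E_h}{2\pi^2}=\frac{h\epsilon}{2\pi^2}\,\frac{E_h(z,z';w)}{(z-z')^2}.\tag{3.5}$$
To verify (3.4), send $w\to\infty$ by a Möbius map, so that $E_h\to|z-z'|^{2h}$. The first two lines both become
$$Q_h(f,f)=\frac{4^h\,h\,\Gamma(1+h)}{2\pi\,\Gamma(\epsilon)}\int\frac{d^2p}{(2\pi)^2}\,|p|^{2\epsilon}\,|\hat f(p)|^2 .\tag{3.6}$$
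The third line follows from the second by writing $\nabla^2=4\partial\bar\partial$ and integrating by parts.

Integrating a gluon propagator along two lines sets $p\cdot n_i=p\cdot n_j=0$, and the Jacobian cancels the factor $n_i\cdot n_j$. Thus
$$\langle W_i^a(z)W_j^b(z')\rangle=i\,\delta^{ab}\,G(z-R_{ij}z'),\qquad G(z)=-\frac1{4\pi}\ln|z|^2 .\tag{3.7}$$
Self-contractions vanish because $n_i^2=0$.

The lowest-order connected diagram is therefore a single loop of $k$ gluons that visits each operator once. Other connected diagrams cost an extra $g^2$. So does a transition $W^2\to W^4$, whose $O(g^4)$ kernel acts over a rapidity interval $O(1/g^2)$. Section 4.3 treats the resonance at which this transition is enhanced.

### 3.2 Short frames

Equation (3.2) keeps only $Y>0$. We now show that, for $k\ge3$, the region $Y_i<0$ does not contribute to the loop at leading order.

Let $Y_i$ be the rapidity of the last dipole $(z_i,z_i')$ in the $i$-th BFKL cascade, the one that enters the loop. The earlier steps sum to $\sum_n(\aleph/\omega_i)^n=\omega_i/(\omega_i-\aleph)$. To logarithmic accuracy, the loop imposes two conditions.

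* **Each dipole is longer than the thickness of its neighbors' shock waves.** This gives $Y_i+Y_{i\pm1}>0$.
* **Each dipole reaches both shock waves.** These lie on $\Pi_{i-1}$ and $\Pi_{i+1}$. As in (2.4), their separation along $n_i$ is proportional to the distance $\rho_i$ of the dipole from the line $\Pi_{i-1}\cap\Pi_i\cap\Pi_{i+1}$. This gives $\ell e^{Y_i}>\rho_i$. For $k=3$ we may take $\rho_i=|\mathrm{Im}\,z_i|+|\mathrm{Im}\,z_i'|$.

The longitudinal integrals thus produce $\prod_i(\omega_i-\aleph(h_i))^{-1}$, as in (3.2), times the following factor inside the transverse integral:
$$\Phi=\int\prod_{i=1}^k\omega_i\,dY_i\;e^{-\omega_iY_i}\;\theta(Y_i+Y_{i+1})\;\theta\big(Y_i-\ln(\rho_i/\ell)\big).\tag{3.8}$$
Restricting to $Y_i>0$ gives a lower bound, and dropping the first step function gives an upper bound:
$$\prod_i\min\!\big(1,(\ell/\rho_i)^{\omega_i}\big)\ \le\ \Phi\ \le\ \prod_i(\ell/\rho_i)^{\omega_i}.\tag{3.9}$$
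Hence $\Phi\to1$ almost everywhere as $\omega_i\to0$.

By appendix A, the transverse integral converges absolutely even after inserting $\prod_i\big(1+(\ell/\rho_i)^\sigma\big)$, for some $\sigma>0$ that depends only on the $h_i$. Dominated convergence then lets us set $\Phi=1$ in the BFKL limit. This includes the case of real $w_i$.

If the second condition is omitted, (3.8) for $k=3$ factorizes in the variables $Y_i+Y_j$ and equals exactly the factor (1.1). The omission is legitimate at tree level with real $w_i$, because the gluons then attach to the rays themselves and $\rho_i=0$. BFKL evolution moves the gluons off the rays.

An estimate shows how the two regimes connect. Put $a=\omega_2+\omega_3-\omega_1$. The region $Y_1<0$ contributes $\omega_1[1-(\rho_1/\ell)^a]/a$ to $\Phi$. Near a real $w_1$, the dipoles are distributed as $d(\rho_1/\ell)^{2\epsilon_1}$. Averaging with this weight gives $\omega_1/(a-\gamma_1)$. The tree-level pole $\omega_1/a$ therefore needs $|\gamma_1|\ll\omega$, that is $g^2\ll\omega^2$. At fixed $g^2/\omega$ this contribution is $O(\omega)$.

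## 4 Computation of the correlators

### 4.1 Any number of operators

We use the last line of (3.4). Because $R_{ij}$ reverses orientation, the contraction of two antiholomorphic derivatives is a contact term:
$$\langle\bar\partial W^a_i(z)\,\bar\partial W^b_j(z')\rangle=-i\,\delta^{ab}\eta_{ij}\,\partial\bar\partial G(z-R_{ij}z')=\frac i4\,\delta^{ab}\,\eta_{ij}\,\delta^2(z-R_{ij}z').\tag{4.1}$$
Half of the integrations are then trivial. Each operator supplies $-4iK$, and each contraction supplies $i\eta/4$. The color trace is $N_c^2-1$, and each loop corresponds to two cyclic orderings. We obtain
$$\boxed{\begin{aligned}\langle O_{h_1}(w_1)\cdots O_{h_k}(w_k)\rangle_{\rm conn}&=\frac{N_c^2-1}{2}\sum_{\pi}T(\pi_1,\dots,\pi_k),\\ T(1,\dots,k)&=\int\prod_{i=1}^kd^2z_i\;\eta_{i,i+1}\,K_{h_i}\big(z_i,\,R_{i,i+1}z_{i+1};\,w_i\big).\end{aligned}}\tag{4.2}$$
The sum runs over the $(k-1)!$ cyclic orderings, and indices are taken modulo $k$. The integral converges absolutely (appendix A).

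The case $k=2$ fixes the normalization. We need the complex beta integral
$$\int d^2z\,z^{a-1}\bar z^{\bar a-1}|1-z|^{2b-2}=\frac{\pi\,\Gamma(a)\Gamma(b)\Gamma(1-\bar a-b)}{\Gamma(1-\bar a)\Gamma(1-b)\Gamma(a+b)},\qquad a-\bar a\in\mathbb Z .\tag{4.3}$$
Place the two operators at $0$ and $\infty$. The integral over the overall complex scale gives $2\pi^2\delta(h-h')$, with the delta function taken along the imaginary direction. The remaining integral is (4.3) with $a=\bar a=\epsilon$ and $b=1-2\epsilon$. Therefore
$$\begin{gathered}\langle O_h(w)O_{h'}(w')\rangle=(N_c^2-1)\,\beta(h)\,\aleph'(h)\,\frac{\delta(\omega-\omega')}{|w-R_{12}w'|^{4h}},\\ \beta(h)=\frac{h^2}{4\pi}\,\frac{\Gamma^2(1+\epsilon)\,\Gamma(1-2\epsilon)}{\Gamma^2(1-\epsilon)\,\Gamma(2\epsilon)} .\end{gathered}\tag{4.4}$$

In [2], the factor $2\pi\delta(\omega-\omega')$ comes instead from the integral over $Y_1-Y_2$, and only one pole (3.2) occurs. The two computations are equivalent, because each pole contributes $2\pi/\aleph'$ and $\delta(h-h')=\aleph'\,\delta(\omega-\omega')$.

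### 4.2 Three operators

For $k=3$ the two orderings contribute equally, so the correlator is $(N_c^2-1)T$ with
$$T=\int d^2z_1d^2z_2d^2z_3\;K_{h_1}(z_1,\bar z_2;w_1)\,K_{h_2}(z_2,\bar z_3;w_2)\,K_{h_3}(z_3,\bar z_1;w_3).$$
For real $w_i$, covariance under $SL(2,\mathbb R)$ gives
$$T=\frac{F(\epsilon_1,\epsilon_2,\epsilon_3)}{4\pi^3\,|w_{12}|^{2(h_1+h_2-h_3)}\,|w_{23}|^{2(h_2+h_3-h_1)}\,|w_{31}|^{2(h_3+h_1-h_2)}} ,$$
where $F$ is the symmetric function
$$F=\frac{\prod_ih_i\epsilon_i}{2\pi^3}\int\frac{d^2z_1\,d^2z_2\,d^2z_3}{|z_1z_2|^{2h_1}\,|(1-z_2)(1-z_3)|^{2h_2}}\;\prod_{i=1}^3\frac{|z_i-\bar z_{i+1}|^{2h_i}}{(z_i-\bar z_{i+1})^2}.\tag{4.5}$$
Dividing by the square roots of the two-point coefficients (4.4), we find the normalized structure constant for independent $\omega_i$ and any $N_c$:
$$\boxed{\,C(\omega_1,\omega_2,\omega_3)=\frac{F(\epsilon_1,\epsilon_2,\epsilon_3)}{4\pi^3\sqrt{(N_c^2-1)\,\prod_i\beta(h_i)\aleph'(h_i)}}\,}\tag{4.6}$$
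It is analytic for $0<\epsilon_i<\frac12$, including the surfaces $\omega_i=\omega_j+\omega_k$.

To evaluate $T$, we open the loop at the third operator. Let $Q_1,Q_2,Q_3$ be the forms (3.4) based at $w_1,\bar w_2,w_3$, and let $M(u,v)$ be the kernel of $GQ_1GQ_2G$. Then
$$T=-Q_3\big[M(\bar z,z')\big],\tag{4.7}$$
where the bilinear form $Q_3$ acts on $z$ and $z'$. Terms in $M$ that depend on only one variable drop out.

By the second line of (3.4), $GQ_hG=-E_h/8\pi^2$ up to such terms. Also, $Q_h(f,f)\to|\nabla f(w)|^2$ as $\epsilon\to0$, by eq. (B.1). Writing $M=(GQ_1G)(-\nabla^2)(GQ_2G)$, we obtain
$$T\big|_{\epsilon_3=0}=-\frac1{4\pi^4}\,\mathrm{Re}\int d^2z\;\partial_z\partial_uE_{h_1}(u,z;w_1)\;\bar\partial_z\partial_vE_{h_2}(z,v;\bar w_2)\Big|_{u=\bar w_3,\ v=w_3}.\tag{4.8}$$
At $(w_1,w_2,w_3)=(1,\infty,0)$ this becomes
$$F(\epsilon_1,\epsilon_2,0)=\frac{h_1\epsilon_1h_2^2}{\pi}\int d^2z\,\frac{|z|^{2h_1+2h_2-2}}{z^2\,|1-z|^{2h_1}} ,$$
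and (4.3) gives
$$F(\epsilon_1,\epsilon_2,0)=h_1h_2\,\frac{\Gamma(2-\epsilon_1-\epsilon_2)\,\Gamma(1+\epsilon_1)\,\Gamma(1+\epsilon_2)}{\Gamma(1+\epsilon_1+\epsilon_2)\,\Gamma(1-\epsilon_1)\,\Gamma(1-\epsilon_2)} .\tag{4.9}$$
This holds to all orders in $g^2/\omega_1$ and $g^2/\omega_2$.

By symmetry, (4.9) determines every Taylor coefficient of $F$ whose monomial is not divisible by $\epsilon_1\epsilon_2\epsilon_3$. Appendix B computes the first remaining coefficient. The result is
$$\frac{F}{h_1h_2h_3}=1-\sum_i\epsilon_i+\epsilon_1\epsilon_2\epsilon_3+2\zeta_3\Big(\sum_{i\ne j}\epsilon_i^2\epsilon_j-3\,\epsilon_1\epsilon_2\epsilon_3\Big)+O(\epsilon^4).\tag{4.10}$$
To this accuracy $\epsilon_i=4g^2/\omega_i$. In particular, $C\to[2\pi^3(N_c^2-1)\,\omega_1\omega_2\omega_3]^{-1/2}$ in the range $\omega^2\ll g^2\ll\omega$.

### 4.3 The triple-pomeron pole

We now restore the transition $W^2\to W^4$ in the evolution of the first operator. We take $N_c$ large and the $w_i$ real. The nonlinear term of the Balitsky–Kovchegov (BK) equation [9] is
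$$\partial_Y\mathbf U(z_1,z_2)\ \supset\ -\frac{2g^2}{\pi}\int d^2z_3\,\frac{|z_{12}|^2}{|z_{13}|^2|z_{23}|^2}\,\mathbf U(z_1,z_3)\,\mathbf U(z_3,z_2).$$
At large $N_c$, one of the two dipoles contracts with $O_{h_2}$ and the other with $O_{h_3}$, in two ways. Equations (3.4) and (3.7) give
$$\langle\mathbf U^Y(z,z')\,O_{h_j}(w_j)\rangle=-ig^2\,e^{\omega_jY}E_{h_j}(z,z';w_j).$$

The projection (3.1) then produces the integral
$$\int\frac{d^2z_1d^2z_2d^2z_3}{|z_{12}z_{23}z_{31}|^2}\,E_{h_1}(z_1,z_2;w_1)\,E_{h_2}(z_1,z_3;w_2)\,E_{h_3}(z_3,z_2;w_3).$$
It has the same dependence on the $w_i$ as $T$. Its coefficient is the symmetric function $\Omega(h_1,h_2,h_3)$ computed in [11].

Let $A(Y)$ be $\langle O^Y_{h_1}O_{h_2}O_{h_3}\rangle$ with the coordinate dependence removed. Collecting the factors above,
$$\partial_YA=\aleph(h_1)A+\Sigma\,e^{(\omega_2+\omega_3)Y},\qquad \Sigma=\frac{iN_c^2g^4}{2\pi^5}\,h_1^2\epsilon_1^2\,\Omega,\qquad A(0)=\frac{N_c^2F}{4\pi^3}.$$
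The Laplace transform, continued from large $\omega_1$, is
$$\int_0^\infty dY\,e^{-\omega_1Y}A(Y)=\frac1{\omega_1-\aleph(h_1)}\left[A(0)+\frac{\Sigma}{\omega_1-\omega_2-\omega_3}\right].\tag{4.11}$$
The same argument applies to the other two operators. So in the planar limit the poles enter (4.6) through
$$F\ \to\ F+\frac{2ig^4}{\pi^2}\;\Omega(h_1,h_2,h_3)\sum_{i=1}^3\frac{h_i^2\epsilon_i^2}{\omega_i-\omega_j-\omega_k},\tag{4.12}$$
where $\{i,j,k\}=\{1,2,3\}$. For generic spins the new terms are part of the $O(g^2)$ correction. They compete with $F$ only when $\omega_i-\omega_j-\omega_k=O(g^4)$.

This allows a direct comparison with [1]. The function called $G(\nu)$ there equals $1/(16\beta(h))$, and we denote its three values by $\mathsf G_i$. Since $16h^2\epsilon^2=\gamma^2(2+\gamma)^2$, the residue of $C$ at $\omega_1=\omega_2+\omega_3$ is
$$i\,\frac{2g^4}{\pi^5N_c}\,\gamma_1^2(2+\gamma_1)^2\;\Omega(h_1,h_2,h_3)\,\prod_{i=1}^3\sqrt{\frac{\mathsf G_i}{\aleph'(h_i)}} .$$
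This is the planar structure constant of [1], which is defined there as the coefficient of this pole. The two agree up to a constant phase, which depends on the convention for the two-point function.

## 5 Discussion

At leading order in the BFKL limit, twist-2 operators on non-parallel light rays behave as bilinears of Gaussian fields on their null planes. All their connected correlators are given by the loop (4.2). After normalization, the dependence on the number of colors is exactly $(N_c^2-1)^{1-k/2}$. Only gluons enter, so the same formulas hold for QCD in the LLA at fixed coupling.

Our disagreement with [3] concerns the longitudinal factor, and reduces to the second step function in (3.8). We have not compared the transverse integral (4.5) with the Mellin–Barnes representation given there.

Two problems remain open. We have no closed form for $F$ when all three $\epsilon_i$ are finite. Of the $O(g^2)$ correction, we have computed only the planar pole terms.

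## Appendix A. Convergence of the transverse integrals

The modulus of the integrand in (4.2) is a product of powers of distances to affine subspaces. Its convergence is therefore decided by power counting. A region of size $r$ contributes $r^\kappa$, and the regions that do not factorize into simpler ones are the following.

| Region | $\kappa$ |
|---|---|
| The two arguments of $K_{h_i}$ coincide | $2h_i$ |
| One or both arguments of $K_{h_i}$ approach $w_i$ | $2\epsilon_i$ |
| For $k=3$: all points meet anywhere on the real axis | $2(h_1+h_2+h_3)-1$ |
| For $k=3$: all points approach a real $w_1$ (and permutations) | $2(h_2+h_3-h_1)$ |

Any other such region requires a coincidence among the images of the $w_i$, which we have excluded. All the exponents are positive for $\frac12<h_i<1$. At infinity, each $z_i$ carries the integrable factor $|z_i|^{-2h_i-2h_{i-1}}$, and the remaining factors have negative exponents.

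Section 3.2 uses the first line of (3.4) instead. There each propagator between two dipoles is the logarithm of a cross-ratio. A cluster of size $r$ has the following weights:

* $r^{2h}$ for each complete dipole in it, or $r^{-2h}$ if the cluster sits at that dipole's own $w$;
* $r^2$ for each single endpoint, or $r^{2\epsilon}$ at its own $w$;
* $r$ for each propagator from a complete dipole in the cluster to a distant dipole;
* $r^{-2}$ or $r^{-1}$ if the cluster can move over the plane or along a line, respectively.

These rules give the exponents in the table, together with others that are also positive. Inserting factors $\rho_i^{-\sigma}$ lowers any exponent by at most $k\sigma$. The integral therefore still converges for small $\sigma>0$.

## Appendix B. The function $F$ at third order

The integral in (4.5) continues meromorphically in the $\epsilon_i$. Its poles can occur only where an exponent in the table is a non-positive integer. Near the origin this means $\epsilon_i=0$, where $F$ is finite by (4.9). So $F$ is holomorphic at the origin.

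By (4.9), the multilinear part of $F/(h_1h_2h_3)^2$ is
$$1-\sum_{i<j}\epsilon_i\epsilon_j+q\,\epsilon_1\epsilon_2\epsilon_3 .$$
It remains to find $q$.

**Expansion of $Q_h$.** For small $\epsilon$,
$$Q_h(f,f)=h^2|\nabla f(w)|^2+\frac{2\epsilon}\pi\;\mathrm{f.p.}\!\int d^2z\,\frac{(f(z)-f(w))^2}{|z-w|^4}+O(\epsilon^2).\tag{B.1}$$
The finite part is defined by removing a small disc around $w$ and dropping inverse powers and logarithms of its radius.

To see this, note that the prefactor in (3.6) is $2\epsilon/\pi+O(\epsilon^2)$. The region of small $p$ gives the pole $\pi|\nabla f(w)|^2/2\epsilon$. By Parseval's identity, the remainder is the finite-part integral, up to a multiple of $|\nabla f(w)|^2$.

To fix that multiple, set $w=\infty$ and take $f=\mathrm{Re}\,z$ for $|z|<1$ and $f=\mathrm{Re}(1/z)$ for $|z|>1$. The second line of (3.4) gives
$$Q_h=\frac{\Gamma(1+2h)}{\Gamma(h)\Gamma(2+h)}=1-\tfrac32\epsilon+\dots$$
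The finite part equals $\pi/4$, which gives the coefficient $h^2$ in (B.1).

Now choose $(w_1,w_2,w_3)=(0,\infty,1)$. The finite part of a constant vanishes, so (4.7) gives
$$D\equiv\partial_{\epsilon_3}\frac F{h_3^2}\bigg|_{\epsilon_3=0}=-8\pi^2\;\mathrm{f.p.}\!\int\frac{d^2u}{|1-u|^4}\,\big[M(u,\bar u)-M(u,1)-M(1,\bar u)\big].\tag{B.2}$$
The number $q$ is the coefficient of $\epsilon_1\epsilon_2$ in $D/(h_1h_2)^2$. Expanding (4.3) around $b=-1$ gives
$$\mathrm{f.p.}\!\int\frac{d^2u\;u^a\bar u^{\bar a}}{|1-u|^4}=\pi a\bar a\,\big[2+2\psi(1)-\psi(a)-\psi(1-\bar a)\big].\tag{B.3}$$

**Mode expansion of $M$.** Let $\mu=|m|/2$ and $\phi=\arg(u/v)$. Up to functions of one variable,
$$G(u-v)=\frac1{4\pi}\sum_{m\in\mathbb Z}e^{im\phi}\int\frac{ds}{2\pi i}\,\frac{|u/v|^{2s}}{\mu^2-s^2}.$$
By (3.6), $GQ_2$ is a multiple of $(-\nabla^2)^{-h_2}$. It multiplies $|v|^{-2s}e^{im\arg v}$ by $|v|^{2h_2}\lambda_{h_2}/2\pi$, where
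$$\lambda_h=\frac{h\,\Gamma(1+h)}{\Gamma(\epsilon)}\,\frac{\Gamma(\mu-s+1)\,\Gamma(\mu+s-h)}{\Gamma(\mu+s)\,\Gamma(\mu-s+h+1)}=\frac{\epsilon}{\mu^2-(s-1)^2}+O(\epsilon^2).$$
The action of $GQ_1$ follows by inversion. Hence
$$M=\frac1{16\pi^3}\sum_{m\in\mathbb Z}e^{im\phi}\int\frac{ds}{2\pi i}\,\frac{\lambda_{h_1}\lambda_{h_2}}{\mu^2-s^2}\;|u|^{2s-2h_1}|v|^{2h_2-2s},\tag{B.4}$$
with $h_i-\frac12<\mathrm{Re}\,s<\frac12$. For $m=0$, moving the contour across $s=h_i$ only adds functions of one variable.

**The pinched modes.** As $\epsilon_i\to0$, the contour is pinched only for $m=\pm1$. We move it to the right of $s=\frac12$, which produces the term
$$M_{\rm pole}=\frac{h_1h_2}{8\pi^3}\,\cos\phi\;|u|^{1-2h_1}|v|^{2h_2-1}.$$
Define $\delta=\epsilon_1-\epsilon_2$ and $X(x)=2\psi(1)-\psi(1+x)-\psi(1-x)=2\zeta_3x^2+\dots$. Equations (B.2) and (B.3) give
$$D_{\rm pole}=-h_1h_2\Big[\epsilon_1+\epsilon_2-4\epsilon_1\epsilon_2-(1-\delta^2)X(\delta)+h_1\epsilon_1X(\epsilon_1)+h_2\epsilon_2X(\epsilon_2)\Big].$$
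This contributes $2-4\zeta_3$ to $q$.

As a check, at $\epsilon_2=0$ only this term survives. It equals $h_1^2X(\epsilon_1)-h_1\epsilon_1$, which is also what (4.9) gives for $D$.

**The remaining modes.** These are already of order $\epsilon_1\epsilon_2$. Put $x=s-1$ and $b_m=H_m+H_{m-1}-2$, where $H_m$ are the harmonic numbers. By (B.3), the contribution to $q$ is $-c_0-2\sum_{m\ge1}c_m$, with
$$c_0=-L_0,\qquad c_m=\tfrac12\,(m^2b_m-m)\,J_m-L_m ,$$
$$J_m=\int\frac{dx}{2\pi i}\,\frac1{(\mu^2-x^2)^2\,(\mu^2-(x+1)^2)},$$
$$L_m=\int\frac{dx}{2\pi i}\,\frac{\psi(\mu+x)+\psi(\mu-x)-2\psi(1)-2}{(\mu^2-x^2)\,(\mu^2-(x+1)^2)} .$$
The contour is $\mathrm{Re}\,x=0$ for $m=1$, and $\mathrm{Re}\,x=-\frac12$ otherwise.

For $m\neq1$, the substitution $x\to-1-x$ replaces $\psi(\mu-x)$ by $\psi(\mu+x+1)$, and we close the contour to the right. For $m=1$, we close the contour for each $\psi$ term on the side where that function is regular. The results for the lowest modes are
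$$L_0=-1-2\zeta_2,\qquad J_1=-\tfrac74,\qquad L_1=\tfrac12+\zeta_2 .$$
Thus $c_0=1+2\zeta_2$ and $c_1=\frac54-\zeta_2$. For $m\ge2$,
$$J_m=\frac{2r_m}{m^2},\qquad L_m=\frac{b_{m-1}}{m(m-1)}-\frac{b_m}{m(m+1)},$$
$$r_m=\frac{3m^2-1}{m(m^2-1)^2}=\frac12\Big[\frac1{m-1}-\frac2m+\frac1{m+1}\Big]+\frac12\Big[\frac1{(m-1)^2}-\frac1{(m+1)^2}\Big].$$

Two of the sums over $m\ge2$ telescope: $\sum L_m=-\frac12$ and $\sum r_m/m=\frac38$. In $\sum b_mr_m$, summation by parts gives $\frac14$ for the first bracket and $\zeta_3-\frac58$ for the second. So $\sum_{m\ge2}c_m=\zeta_3-\frac14$.

The $\zeta_2$ terms cancel in the total, leaving
$$q=(2-4\zeta_3)-(3+2\zeta_3)=-1-6\zeta_3 .$$
The coefficient of $\epsilon_1\epsilon_2\epsilon_3$ in $F/(h_1h_2h_3)$ is $q+2=1-6\zeta_3$. Together with the expansion of (4.9), this gives (4.10).
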